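\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Almost Isotropy-Maximal Actions and Sphere Bundles]
{Almost Isotropy-Maximal Torus Actions and Sphere Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Escher, and Searle showed that a closed, simply connected manifold of
non-negative sectional curvature with an isometric, almost isotropy-maximal
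torus action is equivariantly diffeomorphic to the quotient of a product of
spheres by a free linear torus action. We give a short proof that constructs
the spheres one at a time. It includes the isotropy-maximal case, and
Toponogov's theorem is the only result on curvature that it uses.
\end{abstract}
\maketitle

\section{Introduction}

The Grove Symmetry Program asks which manifolds of positive or non-negative
sectional curvature have large isometry groups. For an effective action of a
torus $T^k$ on a connected manifold $M^n$, one measure of size is the largest
dimension, $\ell$, of an isotropy group. One always has $\ell\leq n-k$. The
action is called \emph{isotropy-maximal} if $\ell=n-k$, \emph{almost
isotropy-maximal} if $\ell\geq n-k-1$, and \emph{strictly almost
isotropy-maximal} if $\ell=n-k-1$.

Such actions on closed, simply connected, non-negatively curved manifolds were
classified in three stages. Wiemeler \cite{W1} treated torus manifolds, Escher
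and Searle \cite{ES} treated isotropy-maximal actions, and Dong, Escher, and
Searle \cite{DES} treated the general case. These proofs reconstruct $M$ from
its orbit space. One first extends the action to an isotropy-maximal one, and
shows that this is locally standard and that the faces of its orbit space are
disks. Rational ellipticity and a combinatorial classification determine the
face poset \cite{W1,GGKRW}. A theorem of Davis \cite{D} then determines the
orbit space as a manifold with corners, and the smooth classification of
locally standard actions \cite{W2} determines $M$.

Here we give a proof that needs none of these steps. It rests on the following
description of a manifold on which a circle has a fixed point set of
codimension two. The \emph{hinge property} in the statement is Toponogov's
inequality for geodesics perpendicular to the orbits, see Definition
\ref{hingedef}. It holds whenever $M$ is non-negatively curved.

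\begin{theoremlet}\label{A}
Let a torus $T$ act isometrically and effectively, with the hinge property, on
a closed, connected Riemannian manifold $M$. Let $F$ be a codimension two
component of the fixed point set of a circle $C\subset T$. Then there is a
closed, connected, invariant submanifold $N\subset M\setminus F$, with normal
bundle $\nu$, such that the following hold:
\begin{enumerate}
\item The $T$-action on $N$ has the hinge property; and
\item $M$ is $T$-equivariantly diffeomorphic to $S(\nu\oplus\C)/C$, where
$C\cong S^1$ acts freely on the unit sphere bundle by
$c(v,\lambda)=(c^{-1}v,c\lambda)$, and $T$ acts by
$t[v,\lambda]=[tv,\lambda]$. Here $F$ corresponds to $\{\lambda=0\}$, and
$y\in N$ corresponds to $[0_y,1]$.
\end{enumerate}
\end{theoremlet}

If the action on $M$ is almost isotropy-maximal, a count of weights shows that
the action on $N$ is as well, and that $\nu$ is a sum of bundles of rank at
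most two. Over a product of spheres of dimensions at least three, such bundles
are equivariantly trivial. So each application of Theorem \ref{A} contributes
one more sphere to the product.

Since $N$ need not be simply connected, we run the induction on a slightly more
general statement. Throughout, we write
\begin{equation}\label{Z}
\Z^m=S^{m_1}\times\dots\times S^{m_s},\qquad m_i\geq3,
\end{equation}
where the empty product is a point. An action on $\Z$ is \emph{linear} if it is
given by a homomorphism to $\prod SO(m_i+1)$. If $G$ acts on $\Z$ and
$\rho:G\to T$ is a homomorphism, then $T\times_G\Z$ denotes the quotient of
$T\times\Z$ by the action $g(t,z)=(t\rho(g)^{-1},gz)$. The torus $T$ acts on it
through the first factor.

\begin{theoremlet}\label{B}
Let a torus $T$ act isometrically, with the hinge property, on a closed,
connected Riemannian manifold $M$. Suppose that the induced effective action is
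almost isotropy-maximal, and that an orbit map induces a surjection
$\pi_1(T)\to\pi_1(M)$. Then $M$ is equivariantly diffeomorphic to
$T\times_G\Z$, where $G$ is a torus acting linearly on $\Z$ and freely on
$T\times\Z$.
\end{theoremlet}

The simply connected case yields the main theorem of \cite{DES}, which is
Theorem D there.

\begin{theoremlet}[Dong, Escher, and Searle]\label{C}
Let $M^n$ be a closed, simply connected Riemannian manifold of non-negative
sectional curvature with an isometric, effective, almost isotropy-maximal
$T^k$-action. Then $M$ is equivariantly diffeomorphic to $\Z^m/T'$, where $T'$
is a torus acting freely and linearly on $\Z^m$, and $T^k$ acts as a subtorus of
$\mathbb T/T'$ for a maximal torus $\mathbb T\supset T'$ of $\prod SO(m_i+1)$.
Moreover:
\begin{enumerate}
\item In the isotropy-maximal case,
\[
\lfloor\tfrac{n+1}2\rfloor\leq k\leq\lfloor\tfrac{2n}3\rfloor
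\quad\text{and}\quad n\leq m\leq 3n-3k;
\]
\item In the strictly almost isotropy-maximal case,
\[
\lfloor\tfrac{n+2}2\rfloor-1\leq k\leq\lfloor\tfrac{2n}3\rfloor-1
\quad\text{and}\quad n\leq m\leq 3n-3k-3.
\]
\end{enumerate}
\end{theoremlet}

The existence of an extension of the action, which is the principal tool in
\cite{DES}, now comes out as a consequence.

\begin{corollarylet}\label{ext}
In Part 2 of Theorem \ref{C}, the action extends to a smooth, effective, locally
standard, isotropy-maximal $T^{k+1}$-action with orbit space $\Z/\mathbb T$.
\end{corollarylet}

We do not consider the uniqueness of this extension, or the results of
\cite{DES} on rationally elliptic manifolds. For a corrected statement of one
of the latter, see Bartel \cite{Ba}.

Several of the ideas below have earlier sources. For non-negatively curved $M$,
the existence of $N$ with $M\setminus F\cong\nu$ is a theorem of Spindeler
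\cite{Sp}, on which \cite{W1,ES,DES} all rely. We need to repeat the
construction inside $N$, where the curvature bound is not available, so we
prove it from the hinge property. Like Spindeler, we follow the soul
construction of Cheeger and Gromoll \cite{CG}. The delicate point is the
smoothness of $N$, which we obtain from a short degree argument applied to a
smooth version of Sharafutdinov's flow \cite{Sh}. Our estimates for the distance
to a boundary are modeled on the proof of Perelman's concavity theorem, see
Petrunin \cite{P}.

Part 2 of Theorem \ref{A} is a smooth version of Lerman's cut \cite{L}. In
positive curvature, where $N$ is an orbit, this description goes back to Grove
and Searle \cite{GS1,GS2}, see also Harvey and Searle \cite{HS}. Fang and Grove
\cite{FG} found related iterated structures for reflection groups. The
comparison of isotropy representations on $F$ and on $N$ in Lemma \ref{inherit}
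has counterparts in \cite{W1,DES}. What shortens the classification is that we
iterate the sphere bundle description and trivialize the bundles, so that the
orbit space never has to be identified.

\subsection{Organization}
Section \ref{s2} fixes notation and contains two elementary lemmas. We construct
$N$ in Section \ref{s3} and prove Theorem \ref{A} in Section \ref{s4}. Theorems
\ref{B} and \ref{C} and Corollary \ref{ext} are proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

In this section, a torus $T$ acts isometrically on a closed, connected
Riemannian manifold $M$. General references are \cite{Br,Gr}.

\subsection{Transformation Groups}
We write $T(x)$ for the orbit of $x$, $T_x$ for its isotropy group, $T_x^0$ for
the identity component of $T_x$, and $\Sigma_x$ for the normal space to $T(x)$
at $x$. Vectors in $\Sigma_x$ are called \emph{horizontal}. If $v$ is
horizontal, then the geodesic $\gamma_v(t)=\exp(tv)$ is horizontal for all $t$.

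We let $d(x,y)$ denote the distance between the \emph{orbits} of $x$ and $y$,
and $d_A$ the distance from an invariant set $A$. A vector $v$ at $x$ is
\emph{minimizing} if $|v|=d(x,\exp v)$. In this case $v$ is horizontal, and we
call $\gamma_v|_{[0,1]}$ a \emph{segment}. There is a segment from every point
to every orbit. Let $\Gamma_x(A)$ be the set of minimizing vectors $v$ at $x$
with $\exp v\in A$. If $A$ is compact, so is $\bigcup_x\Gamma_x(A)$.

By the Slice Theorem, for small $\epsilon>0$ the map $[g,u]\mapsto g\exp u$
identifies $T\times_{T_x}\{u\in\Sigma_x:|u|<\epsilon\}$ with the open
$\epsilon$-tube about $T(x)$, and all such $u$ are minimizing. Moreover,
uniformly for $u,u'$ in bounded subsets of $\Sigma_x$,
\begin{equation}\label{cone}
\lim_{t\to0^+}\tfrac1t\,d(\exp tu,\exp tu')=\min_{h\in T_x}|u-hu'|.
\end{equation}
To see this, let $\mathfrak m$ be a complement to the Lie algebra of $T_x$ in
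that of $T$, and use the chart $(X,u)\mapsto e^X\exp u$ on
$\mathfrak m\times\Sigma_x$. In this chart the two factors are orthogonal at the
origin, and the orbits are the sets $\mathfrak m\times T_x(u)$.

\subsection{Torus Actions}
Suppose that $T=T^k$ acts effectively on $M^n$. Since $T_x$ acts trivially on
$T(x)$, it acts faithfully on $\Sigma_x$, and
\begin{equation}\label{dim}
\dim\Sigma_x=n-k+\dim T_x.
\end{equation}
Hence $\dim T_x\leq n-k$. If $\dim T_p=\ell\geq n-k-1$, then $T^0_p$ is a
maximal torus of $SO(\Sigma_p)$, and so
\begin{equation}\label{slice}
\Sigma_p\cong\C^\ell\oplus\R^{n-k-\ell},
\end{equation}
with $T_p^0\cong(S^1)^\ell$ acting coordinatewise on $\C^\ell$ and trivially on
the last summand.

The next lemma is standard, compare Hattori and Yoshida \cite{HY}.

\begin{lemma}\label{trivial}
Let a torus $G$ act smoothly on $\Z$. Then every $G$-vector bundle of rank at
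most two over $\Z$ is isomorphic to $\Z\times V$ for some representation $V$
of $G$.
\end{lemma}

\begin{proof}
Choose an invariant bundle metric, and note that $\Z$ is $2$-connected. A bundle
of rank one has a unit section, which is invariant because $G$ is connected. A
bundle of rank two is a complex line bundle with a unit section $\sigma$, and
$G$ acts complex linearly. Write $g\sigma(z)=a(g,z)\sigma(gz)$, so that
$a(gh,z)=a(g,hz)a(h,z)$.

Let $\chi$ be the character of $G$ that induces the same map on
$\pi_1(G\times\Z)=\pi_1(G)$ as $a$. Then $a=\chi e^{i\theta}$ for a smooth real
function $\theta$ with $\theta(1,\cdot)=0$. By connectedness,
$\theta(gh,z)=\theta(g,hz)+\theta(h,z)$. The average
$f(z)=\int_G\theta(g,z)\,dg$ therefore satisfies $f(z)=f(hz)+\theta(h,z)$. Hence
the unit section $\sigma'=e^{-if}\sigma$ satisfies
$h\sigma'(z)=\chi(h)\sigma'(hz)$, as required.
\end{proof}

\subsection{The Hinge Property}
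We use the following form of Toponogov's theorem, in which only one side of the
hinge has to be minimal.

\begin{theorem}\cite[Theorem 2.2]{CE}\label{top}
Let $u,v$ be tangent vectors at a point of a complete manifold of non-negative
sectional curvature. If $\gamma_v|_{[0,1]}$ is a shortest curve, then the
distance between $\exp u$ and $\exp v$ is at most $|u-v|$.
\end{theorem}

\begin{definition}[{\bf Hinge Property}]\label{hingedef}
The action has the \emph{hinge property} if
\[
d(\exp u,\exp v)\leq|u-v|
\]
for all $x\in M$ and all $u,v\in\Sigma_x$ with $v$ minimizing.
\end{definition}

By Theorem \ref{top}, this property holds if $M$ is non-negatively curved.

\begin{lemma}\label{angle}
Assume the hinge property. Let $v$ and $rw$ be minimizing vectors at $x$, where
$|w|=1$ and $0<r<\ip vw$. Put $z=\gamma_w(r)$ and $\eta=\gamma_w'(r)$. Then
$\ip{\eta}{v'}>0$ for every $v'\in\Gamma_z(T(\exp v))$.
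\end{lemma}

\begin{proof}
The hinge property at $x$ gives $|v'|^2\leq|v-rw|^2$, and at $z$ it gives
$|v|^2\leq|v'+r\eta|^2$. Adding these, we get $\ip\eta{v'}\geq\ip vw-r$.
\end{proof}

\section{The Soul Construction}\label{s3}

In this section and the next, $M$, $T$, $C$, and $F$ are as in Theorem \ref{A}.
Note that $F$ is invariant and totally geodesic. Since the action is effective,
$C$ acts simply transitively on each unit normal circle of $F$.

A convex subset of $M/T$ without boundary can have a singular preimage in $M$,
see \cite[Section 2.1]{Sp}. We therefore work with a condition that is stronger
than convexity.

\begin{definition}[{\bf Core}]
A non-empty, compact, invariant set $A\subset M\setminus F$ is a \emph{core} if
at every $z\in M\setminus(A\cup F)$ there is a vector $\eta$ such that
$\ip\eta v>0$ for all $v\in\Gamma_z(A)$. We say that such an $\eta$
\emph{points toward} $A$.
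\end{definition}

We stress that $\Gamma_z(A)$ records the segments to all orbits in $A$, and not
only to the nearest ones. The goal of this section is the following theorem.

\begin{theorem}\label{soul}
There is a core $N$ that is a closed, connected submanifold, and on which the
action has the hinge property. Near $F$, the gradient $\nabla d_F$ points
toward $N$.
\end{theorem}

The proof has three steps. We first produce a core, then describe the local
structure of cores, and finally show that a minimal core is smooth.

\subsection{Step 1 of the Proof of Theorem \ref{soul}}

\begin{lemma}\label{first}
The set $A_0$ on which $d_F$ is maximal is a core, and $\nabla d_F$ points
toward $A_0$ near $F$.
\end{lemma}

\begin{proof}
Let $z\notin A_0\cup F$. Write $z=\gamma_w(r)$, where $r=d_F(z)$ and $w$ is a
unit normal vector to $F$ at some $x\in F$. Given $a\in A_0$, choose
$v\in\Gamma_x(T(a))$. After rotating $v$ by an element of $C$, we may assume that
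its component normal to $F$ is a non-negative multiple of $w$. Then
$u=v-\ip vw w$ is horizontal and tangent to $F$, so $\exp u\in F$. The hinge
property gives
\[
r<d_F(a)\leq|v-u|=\ip vw.
\]
By Lemma \ref{angle}, $\gamma_w'(r)$ points toward $A_0$.
\end{proof}

\begin{lemma}\label{basic}
Let $A$ be a core. Then the following hold:
\begin{enumerate}
\item Every segment with endpoints in $A$ lies in $A$; and
\item There is a smooth, invariant vector field $Y$ on $M\setminus(A\cup F)$ that
points toward $A$. Its flow decreases the distance to every orbit in $A$, at a
rate that is bounded away from zero on compact sets.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment that violates Part 1 contains a point $z\notin A\cup F$. Then
$\Gamma_z(A)$ contains two vectors with opposite directions, which is impossible.
Pointing toward $A$ is an open, fiberwise convex, invariant condition, so a
partition of unity and averaging produce $Y$. The last assertion follows from the
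first variation formula and compactness.
\end{proof}

\subsection{Step 2 of the Proof of Theorem \ref{soul}}
Let $A$ be a core and $x\in A$. Define the $T_x$-invariant cone
\[
K_x=\{u\in\Sigma_x:\exp(tu)\in A\text{ for all small }t\geq0\},
\]
and let $L_x$ be its linear span. Let $U$ be an $\epsilon$-tube about $T(x)$, as
in the Slice Theorem, that is disjoint from $F$, and consider the submanifold
\[
P_x=\{[g,u]\in U:u\in L_x\}.
\]
By Part 1 of Lemma \ref{basic}, $[g,u]\in A\cap U$ implies $u\in K_x$. In
particular, $A\cap U\subset P_x$. The next lemma is the key point of the
construction.

\begin{lemma}\label{degree}
Let $u_0$ be a $T_x$-fixed vector in the interior, relative to $L_x$, of the
convex hull of $K_x$. Then for all small $t>0$, the core $A$ contains a
neighborhood of $\exp(tu_0)$ in $P_x$.
\end{lemma}

\begin{proof}
We may assume that $L_x\neq0$. Choose finitely many $y_i\in K_x$ whose convex
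hull contains $u_0$ in its interior. Every direction in $L_x$ makes an acute
angle with some $y_i-u_0$. By compactness, there are $r>\delta>0$ such that every
$u\in L_x$ with $|u-u_0|=r$ satisfies
\begin{equation}\label{closer}
|u-y_i|\leq|u_0-y_i|-2\delta\quad\text{for some }i.
\end{equation}
Let $R$ be the largest of the numbers $|u_0|+r$ and $|y_i|$. Take $t$ so small
that $tR<\epsilon$, that all $\exp(ty_i)$ lie in $A$, and that the error in
Display \eqref{cone} is at most $\delta/2$ for vectors of length at most $R$. Put
\begin{align*}
D&=\{[g,tu]:u\in L_x,\ |u-u_0|\leq r\},\\
B&=\{[g,tu]:u\in L_x,\ |u-u_0|<\delta\}.
\end{align*}
Since $u_0$ is fixed by $T_x$, the set $D$ is a compact domain in $P_x$ whose
boundary is given by $|u-u_0|=r$. We show that $B\subset A$.

Fix $\tau>0$. Multiply $Y$ by a non-negative cutoff function that vanishes near
$A$ and equals $1$ where $d_A\geq\tau$, and let $\Phi_s$, $s\geq0$, be the
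resulting flow. It does not increase the distance to any orbit in $A$. In
particular, $\Phi_s(D)$ stays in the closed tube $U'$ of radius $tR$ about
$T(x)$. For large $s$, we have $d_A\leq\tau$ on $\Phi_s(D)$.

Let $\pi:U\to P_x$ be induced by the orthogonal projection $\Sigma_x\to L_x$. We
claim that $\pi\Phi_s(\partial D)$ is disjoint from $B$ for all $s\geq0$. Let
$[g,tu]\in\partial D$, choose $i$ as in Display \eqref{closer}, and write
$\Phi_s[g,tu]=[g',tu']$. The distance to the orbit of $\exp(ty_i)$ has not
increased. So for some $h\in T_x$,
\[
|u'-hy_i|\leq|u-y_i|+\delta\leq|u_0-y_i|-\delta=|u_0-hy_i|-\delta.
\]
Since $hy_i\in L_x$, the projection of $u'$ to $L_x$ satisfies the same
inequality. Its distance from $u_0$ is therefore at least $\delta$, which proves
the claim.

The map $\pi\Phi_0:D\to P_x$ is the inclusion. By the claim and the homotopy
invariance of the mod $2$ degree, $B\subset\pi\Phi_s(D)$ for all $s$. Thus
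$B\subset\pi(U'\cap\{d_A\leq\tau\})$. Letting $\tau\to0$ and using compactness,
we obtain $B\subset\pi(U'\cap A)=U'\cap A$.
\end{proof}

Let $\mu=\max_{x\in A}\dim P_x$. Let $A^\circ$ be the set of points of $A$ near
which $A$ is a $\mu$-dimensional submanifold without boundary, and let
$\partial A=A\setminus A^\circ$. Both sets are invariant, and $\partial A$ is
compact.

A vector $u_0$ as in Lemma \ref{degree} exists at every $x$, because we may
average an interior point of the convex hull over $T_x$. Hence
$A^\circ\neq\emptyset$. If $x$ lies in the closure of $A^\circ$, then
$A\cap U\subset P_x$ shows that $\dim P_x=\mu$ and that $A^\circ\cap U$ is open in
$P_x$. In particular, $A$ agrees with $P_x$ near each $x\in A^\circ$. It follows
that
\begin{equation}\label{geod}
\text{horizontal geodesics of $A^\circ$ are geodesics of $M$.}
\end{equation}

\begin{lemma}\label{boundary}
Let $A$ be a core. Then the following hold:
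\begin{enumerate}
\item If a horizontal geodesic $\gamma:[0,1]\to A$ meets $A^\circ$, then
$\gamma((0,1))\subset A^\circ$; and
\item At every $x\in\partial A$ there is a unit vector $\xi$ such that
\[
d_{\partial A}(\exp v)\leq\ip\xi v\quad\text{for all }v\in\Gamma_x(A^\circ).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\partial A$ lie in the closure of $A^\circ$. By Lemma \ref{degree}, the
origin is not an interior point of the convex hull of $K_x$. So there is a unit
vector $\xi\in L_x$ with $\ip\xi\cdot\geq0$ on $K_x$. Put
\[
\Omega=\{v\in\Sigma_x:\gamma_v((0,1])\subset A^\circ\}\subset K_x.
\]
Let $v\in\Omega$, and fix $\tau\in(0,1)$ with $\tau|v|<\epsilon$. As
$A^\circ\cap U$ is open in $P_x$,
\begin{equation}\label{near}
\gamma_{v'}(\tau)\in A^\circ\cap U\quad\text{for all $v'\in L_x$ near $v$.}
\end{equation}
All such $v'$ lie in $K_x$. Therefore $\ip\xi v>0$, and so $-v\notin K_x$.

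If Part 1 fails, then some component of $\gamma^{-1}(A^\circ)$ has an endpoint
$t_0\in(0,1)$. At $x=\gamma(t_0)$, a multiple of $\gamma'(t_0)$ lies in $\Omega$
and its negative lies in $K_x$, a contradiction. This proves Part 1.

Applying Part 1 to segments, we see that $A^\circ$ is dense in $A$. So $\xi$ and
$\Omega$ are defined at every $x\in\partial A$, and
$\Gamma_x(A^\circ)\subset\Omega$. We next check that $\Omega$ is open in $L_x$.
For $v'$ as in Display \eqref{near}, the segment $\gamma_{v'}|_{[0,\tau]}$ lies
in $A$, so $\gamma_{v'}((0,\tau])\subset A^\circ$ by Part 1. Its final velocity is
tangent to $A^\circ$ and close to $\gamma_v'(\tau)$. The geodesic of $A^\circ$ with
this initial velocity thus exists for time $1-\tau$, and it continues
$\gamma_{v'}$ by Display \eqref{geod}. Hence $v'\in\Omega$.

Now let $v\in\Gamma_x(A^\circ)$, and let $s>0$ be the first value for which
$u=v-s\xi$ is not in $\Omega$. Since $\ip\xi\cdot>0$ on $\Omega$, we have
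$s\leq\ip\xi v$. By continuity, $\gamma_u([0,1])\subset A$. Since $u\notin\Omega$,
Part 1 forces $\exp u\in\partial A$. The hinge property now gives
$d_{\partial A}(\exp v)\leq s$, which proves Part 2.
\end{proof}

\subsection{Step 3 of the Proof of Theorem \ref{soul}}

\begin{proof}[Proof of Theorem \ref{soul}]
A vector that points toward a set also points toward its subsets. Hence the
intersection of a nested family of cores is a core, and by Zorn's lemma $A_0$
contains a minimal core $A$. We claim that $\partial A$ is empty.

Suppose not, and let $A'\subset A^\circ$ be the set on which $d_{\partial A}|_A$
is maximal. We contradict minimality by finding a vector that points toward $A'$
at each $z\notin A'\cup F$.

\smallskip\noindent{\bf Case 1:} $z\notin A$. Take a vector that points toward
$A$.

\smallskip\noindent{\bf Case 2:} $z\in\partial A$. Take the vector $\xi$ of Lemma
\ref{boundary}.

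\smallskip\noindent{\bf Case 3:} $z\in A^\circ\setminus A'$. Write
$z=\gamma_w(r)$, where $r=d_{\partial A}(z)$ and $w$ is a unit vector at some
$x\in\partial A$. Part 2 of Lemma \ref{boundary}, applied to $rw$, gives
$r\leq r\ip\xi w$, so $\xi=w$. Applied to any $v\in\Gamma_x(A')$, it then gives
$r<\ip vw$. By Lemma \ref{angle}, $\gamma_w'(r)$ points toward $A'$.

\smallskip
Thus $N=A=A^\circ$ is a closed submanifold. By Part 1 of Lemma \ref{basic}, it is
connected, and the distance between two of its orbits is the same in $N$ as in
$M$. Together with Display \eqref{geod}, this shows that $N$ inherits the hinge
property. The assertion about $\nabla d_F$ follows from Lemma \ref{first}.
\end{proof}

\section{The Proof of Theorem \ref{A}}\label{s4}

\begin{proof}[Proof of Theorem \ref{A}]
Let $N$ be as in Theorem \ref{soul}, so that Part 1 holds. To prove Part 2, we
extend the action of $C$ to an action of $\C^*$.

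Use an invariant partition of unity to patch together $d_F\nabla d_F$ near $F$,
$-d_N\nabla d_N$ near $N$, and the field $Y$ of Lemma \ref{basic} elsewhere. This
gives a smooth, invariant vector field on $M$ which, away from $F\cup N$, makes an
acute angle with every shortest geodesic to $N$. Its flow $\Phi_s$ decreases
$d_N$ at a rate bounded away from zero on compact subsets of
$M\setminus(F\cup N)$. So every trajectory in $M\setminus(F\cup N)$ tends to $N$
as $s\to\infty$ and to $F$ as $s\to-\infty$.

Identify $C$ with the unit circle in $\C$. Its action makes the normal bundle
$\nu_F$ of $F$ a complex line bundle. Let $\zeta=e^sc\in\C^*$, with $c\in C$, act
on $\nu_F$ by scalar multiplication, and on $M$ and $\nu$ by
\[
\zeta\cdot x=c\,\Phi_s(x),\qquad \zeta\cdot v=e^{-s}cv.
\]
These actions commute with $T$. Near the zero sections, the normal exponential
maps intertwine the flows. Hence the formulas
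\[
\alpha(v)=\Phi_{-s}(\exp(e^{-s}v)),\qquad\beta(u)=\Phi_s(\exp(e^{-s}u)),
\]
are independent of $s$ for large $s$. They define $(T\times\C^*)$-equivariant
diffeomorphisms $\alpha:\nu\to M\setminus F$ and $\beta:\nu_F\to M\setminus N$.

On the complement of the zero section in $\nu\oplus\C$, define
\[
q(v,\lambda)=
\begin{cases}
\lambda\cdot\alpha(v)&\text{if }\lambda\neq0,\\
\beta\big(\lambda\,\beta^{-1}(\alpha(v))\big)&\text{if }v\neq0.
\end{cases}
\]
The two formulas agree where both apply. The first is a submersion onto
$M\setminus F$, and the second is a submersion onto $M\setminus N$. Thus $q$ is a
$T$-equivariant submersion onto $M$, with $q^{-1}(F)=\{\lambda=0\}$ and
$q(0_y,1)=y$.

The map $q$ is invariant under
$(v,\lambda)\mapsto(\zeta^{-1}\cdot v,\zeta\lambda)$, and each fiber is a single
free orbit of this $\C^*$-action. Over $M\setminus F$, this holds because
$q(v,1)=\alpha(v)$. Over $F$, it holds because $q(v,0)$ is the base point of
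$\beta^{-1}(\alpha(v))$, and $\C^*$ acts simply transitively on the non-zero
vectors in a fiber of $\nu_F$. Finally,
$(\zeta^{-1}\cdot v,\zeta\lambda)=e^s(c^{-1}v,c\lambda)$. So $q$ induces the
required diffeomorphism $S(\nu\oplus\C)/C\to M$.
\end{proof}

\section{The Proofs of Theorems \ref{B} and \ref{C}}\label{s5}

Let $M^n$ and $T=T^k$ satisfy the hypotheses of Theorem \ref{B}. Suppose for now
that the action is effective, and that the largest dimension of an isotropy group
is $\ell=\dim T_p\geq1$. Let $C$ be the first circle factor of $T^0_p$ in Display
\eqref{slice}. The component $F$ of its fixed point set through $p$ has
codimension two. Let $N$ and $\nu$ be given by Theorem \ref{A}, and identify $M$
with $S(\nu\oplus\C)/C$.

\begin{lemma}\label{inherit}
In this situation, the following hold:
\begin{enumerate}
\item $\nu$ is a sum of invariant subbundles of rank at most two; and
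\item The $T$-action on $N$ satisfies the hypotheses of Theorem \ref{B}.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ acts freely on $S(\nu)$, the isotropy group of a point $[v,0]\in F$ is
$C\times T_v$. Therefore
\begin{equation}\label{unit}
\dim T_v\leq\ell-1\quad\text{for all }v\in S(\nu).
\end{equation}
Write $p=[v,0]$ with $v\in\nu_y$, and let $H=T_v^0$, so that $T_p^0=C\times H$.
The path $[(\cos\theta)v,\sin\theta]$, $0\leq\theta\leq\pi/2$, is fixed by $H$,
leaves $F$ transversally at $p$, and ends at $y$. So $H$ acts trivially on the
first coordinate line in Display \eqref{slice}, and as the standard torus on the
remaining $\C^{\ell-1}$. The tangential representation of $H$ is constant along
the path. At $y$, it is therefore also the sum of $\C^{\ell-1}$ and a trivial
representation.

The $\ell-1$ coordinate lines are pairwise inequivalent, non-trivial, irreducible
real representations of $H$. So each is horizontal, and is either tangent or
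normal to $N$. We may thus write $H=T^a\times T^b$, with $a+b=\ell-1$, and
\[
\Sigma_y\cap T_yN=\C^a\oplus\R^j,\qquad\nu_y=\C^b\oplus W,
\]
where $H$ acts trivially on $\R^j$ and $W$. Write $\dim T_y=\ell-1+e$, with
$e\in\{0,1\}$. Since $n-k\leq\ell+1$, Display \eqref{dim} gives
\[
j+\dim W\leq 2+e.
\]
We have $W\neq0$, because $v\in W$. If $e=1$, then the torus $T_y^0$ preserves
$W$ and, by Display \eqref{unit}, fixes no unit vector in it, so $\dim W$ is
even. For either value of $e$, we conclude that
\[
\dim W\leq2\quad\text{and}\quad j\leq1.
\]

The torus $T^b$ fixes $y$ and acts trivially on $T_yN$, so it acts trivially on
$N$. The isotypic decomposition of $\nu$ under $T^b$ is $T$-invariant. It has $b$
summands of rank two and one of rank $\dim W$. This proves Part 1.

Let $\bar T$ be the quotient of $T$ that acts effectively on $N$. Since $T^a$
acts effectively on $N$, we have $\dim\bar T_y\geq a$. Display \eqref{dim},
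applied to $N$, gives
\[
\dim N-\dim\bar T=2a+j-\dim\bar T_y\leq\dim\bar T_y+1.
\]
So the $\bar T$-action is almost isotropy-maximal. The hinge property holds by
Theorem \ref{A}. Finally, let $E=S(\nu\oplus\C)$. The homotopy sequence of the
principal $C$-bundle $E\to M$ shows that $\pi_1(T\times C)\to\pi_1(E)$ is onto.
The bundle $E\to N$ has connected fibers, so $\pi_1(E)\to\pi_1(N)$ is onto. The
composition is induced by $(t,c)\mapsto tc^{-1}y$, and hence
$\pi_1(T)\to\pi_1(N)$ is onto.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
We use induction on $n=\dim M$.

\smallskip\noindent{\bf Step 1:} We may assume that the action is effective.

Let $\bar T$ be the effective quotient of $T$, and suppose that
$M=\bar T\times_{\bar G}\Z$ as in the theorem. Let $G\subset\bar G\times T$ be the
group of pairs whose entries have the same image in $\bar T$. It acts on $\Z$
through $\bar G$ and maps to $T$ by projection. Then $G$ acts freely on
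$T\times\Z$ with quotient $M$. Since $\pi_1(T\times\Z)\to\pi_1(M)$ is onto, $G$ is
connected, and so it is a torus.

\smallskip\noindent{\bf Step 2:} The theorem holds if $\ell=0$, and in particular
if $n=0$.

Here $n-k\leq1$. If $n=k$, then $M=T$, and we take $G$ and $\Z$ to be trivial.
Suppose that $n=k+1$. The tangent bundle of $M$ pulls back to a trivial bundle
under an orbit map. Since $\pi_1(T)\to\pi_1(M)$ is onto, $M$ is orientable.
Contract the volume form with the action fields of a basis of the Lie algebra of
$T$. These fields commute, preserve the volume, and are linearly independent
everywhere, so the result is a closed $1$-form without zeros. It vanishes on the
orbits, hence on $\pi_1(M)$, and so it is exact. This is impossible on a closed
manifold.

\smallskip\noindent{\bf Step 3:} The theorem holds if $\ell\geq1$.

By Lemma \ref{inherit} and the induction hypothesis, $N=T\times_G\Z$. The map
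$\iota:\Z\to N$ given by $\iota(z)=[1,z]$ satisfies $\iota(gz)=\rho(g)\iota(z)$.
So $\iota^*\nu$ is a $G$-vector bundle, and $\nu=T\times_G\iota^*\nu$. By Lemmas
\ref{inherit} and \ref{trivial}, $\iota^*\nu\cong\Z\times V$ for an orthogonal
representation $V$ of $G$. Therefore
\[
M=S(\nu\oplus\C)/C\cong T\times_{G\times C}\big(\Z\times S(V\oplus\C)\big).
\]
Here $(g,c)$ maps to $\rho(g)c\in T$ and acts by
$(z,v,\lambda)\mapsto(gz,gv,c\lambda)$, which is linear. The action of $G\times C$
on $T\times\Z\times S(V\oplus\C)$ is free, because $G$ acts freely and $C$ acts
freely on the quotient by $G$.

It remains to see that the new sphere has dimension at least three. We know that
$V\neq0$. If $\dim V=1$, then $G$ acts trivially on $V$, and $F=S(\nu)/C$ consists
of two copies of $N/C$. Since $F$ is connected, we must have $\dim V\geq2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{C} and Corollary \ref{ext}}]
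Let $T=T^k$. By Theorems \ref{top} and \ref{B}, $M=T\times_G\Z$. Let
$T'=\ker\rho$, which acts freely on $\Z$. Then $M$ fibers over the torus
$T/\rho(G)$ with connected fiber $\Z/T'$. As $M$ is simply connected, $\rho$ is
onto, $M=\Z/T'$, and $T'$ is connected. An element of $G$ that acts trivially on
$\Z$ acts trivially on $M$, so it lies in $T'$ and is the identity. Thus $G$ is a
subtorus of a maximal torus $\mathbb T$ of $\prod SO(m_i+1)$, and $T=G/T'$ is a
subtorus of $\widehat T=\mathbb T/T'$. This proves the first assertion of Theorem
\ref{C}.

Put $\ell_0=\sum\lfloor m_i/2\rfloor$. The torus $\mathbb T$ acts effectively on
$\Z$ with cohomogeneity $\ell_0$. Its isotropy group at a point is the torus that
rotates the complex coordinates vanishing there, and the largest one has
dimension $\ell_0$. So this action is isotropy-maximal. It is also locally
standard, that is, each isotropy group is a torus $T^i$ whose slice
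representation is the sum of the standard $\C^i$ and a trivial representation.
Dividing by the free action of $T'$ preserves the orbit space, the isotropy
groups, and the slice representations. Hence the action of $\widehat T$ on $M$ has
all of these properties, and $\dim\widehat T=n-\ell_0$.

Since $T\subset\widehat T$, we have $\ell\leq\ell_0\leq n-k$. If $\ell=n-k$, then
$\ell_0=\ell$. If $\ell=n-k-1$, then $T\neq\widehat T$, so again $\ell_0=\ell$,
and $\dim\widehat T=k+1$. This proves Corollary \ref{ext}. In both cases, the
inequality $m_i\leq3\lfloor m_i/2\rfloor$ gives
\[
n\leq m\leq3\ell,
\]
and clearly $\ell\leq k$. Substituting $\ell=n-k$ and $\ell=n-k-1$ in these
inequalities yields Parts 1 and 2 of Theorem \ref{C}, respectively.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} S. Bartel, \emph{Maximal symmetry rank and almost non-negative
curvature in low dimensions}, arXiv:2609.19110.

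\bibitem{Br} G. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{CE} J. Cheeger and D. Ebin, \emph{Comparison theorems in Riemannian
geometry}, North-Holland, 1975.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete
manifolds of nonnegative curvature}, Ann. of Math. \textbf{96} (1972).

\bibitem{D} M. Davis, \emph{When are two Coxeter orbifolds diffeomorphic?},
Michigan Math. J. \textbf{63} (2014).

\bibitem{DES} Z. Dong, C. Escher, and C. Searle, \emph{Almost isotropy-maximal
manifolds of non-negative curvature}, Trans. Amer. Math. Soc. \textbf{377}
(2024), 4621--4645; arXiv:1811.01493.

\bibitem{ES} C. Escher and C. Searle, \emph{Torus actions, maximality, and
non-negative curvature}, J. Reine Angew. Math. \textbf{780} (2021).

\bibitem{FG} F. Fang and K. Grove, \emph{Reflection groups in non-negative
curvature}, arXiv:1403.5019.

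\bibitem{GGKRW} F. Galaz-Garc\'ia, M. Kerin, M. Radeschi, and M. Wiemeler,
\emph{Torus orbifolds, slice-maximal torus actions and rational ellipticity},
Int. Math. Res. Not. IMRN (2018), 5786--5822.

\bibitem{Gr} K. Grove, \emph{Geometry of, and via, symmetries}, Univ. Lecture
Ser. \textbf{27}, Amer. Math. Soc., 2002, 31--53.

\bibitem{GS1} K. Grove and C. Searle, \emph{Positively curved manifolds with
maximal symmetry-rank}, J. Pure Appl. Algebra \textbf{91} (1994).

\bibitem{GS2} K. Grove and C. Searle, \emph{Differential topological restrictions
by curvature and symmetry}, J. Differential Geom. \textbf{47} (1997).

\bibitem{HS} J. Harvey and C. Searle, \emph{Orientation and symmetries of
Alexandrov spaces with applications in positive curvature}, arXiv:1209.1366.

\bibitem{HY} A. Hattori and T. Yoshida, \emph{Lifting compact group actions in
fiber bundles}, Japan. J. Math. \textbf{2} (1976).

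\bibitem{L} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2}
(1995).

\bibitem{P} A. Petrunin, \emph{Semiconcave functions in Alexandrov's geometry},
Surv. Differ. Geom. \textbf{11}, Int. Press, 2007.

\bibitem{Sh} V. Sharafutdinov, \emph{The Pogorelov--Klingenberg theorem for
manifolds homeomorphic to $\R^n$}, Siberian Math. J. \textbf{18} (1977).

\bibitem{Sp} W. Spindeler, \emph{Nonnegatively curved quotient spaces with
boundary}, arXiv:1510.01908.

\bibitem{W1} M. Wiemeler, \emph{Torus manifolds and non-negative curvature},
J. London Math. Soc. \textbf{91} (2015).

\bibitem{W2} M. Wiemeler, \emph{Smooth classification of locally standard
$T^k$-manifolds}, arXiv:2011.10460.

\end{thebibliography}

\end{document}
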